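\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}_n}
\newcommand{\cX}{\mathcal{X}_n}

\title{\bf\normalsize HETEROSKEDASTICITY-ROBUST INFERENCE WITH MANY COVARIATES AND UNRESTRICTED LEVERAGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study inference on a few slopes in a linear regression with $n$ observations, $q_n$ control variables, and heteroskedastic errors. The procedure of \citet{J22} is size correct for $\limsup_n q_n/n<1$, but it needs bounds on leverage and on the regression function, and it is not invariant to the regression coefficients. We give an invariant procedure that needs no such bounds. It is size correct under the conditions that \citet{CJN18} use for asymptotic normality alone, and it extends to all $q_n$ with $(n-q_n)/\sqrt n\to\infty$. It combines a pseudo-inverse variance estimator with a reweighting of least squares. The reweighting has no first-order effect when the controls approximate the conditional mean of the regressors. Two counterexamples show that least squares itself cannot be covered in this generality and that the range of $q_n$ cannot be enlarged.
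\end{abstract}

\section{Introduction}

The robust standard errors of \citet{E63} and \citet{W80} are biased when some observations have high leverage. The bias survives in the limit if the number of control variables, $q_n$, is proportional to the sample size, $n$. \citet{CJN18} showed that least squares nevertheless remains asymptotically normal when $\limsup_n q_n/n<1$. The difficulty lies in estimating its variance.

Two solutions are known in their framework. Their own estimator inverts the elementwise square of the annihilator matrix. It is invariant to the regression coefficients, and it is proved consistent when maximal leverage is bounded below $\frac12$, which forces $q_n/n<\frac12$. \citet{J22}, building on \citet{KSS20}, reaches $\limsup_n q_n/n<1$ with a leave-out estimator. He needs leverage to be bounded away from one, the regression function to be uniformly $o_p(\sqrt n)$, and two further conditions on approximation errors. His estimator is not invariant, and he points to an apparent conflict between invariance and consistency beyond one half.

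We ask whether the conditions for asymptotic normality suffice, by themselves, for size-correct inference. Our main result, Theorem \ref{thm:main}, is that they do, provided that least squares may be reweighted. All four additional conditions disappear, the standard errors are invariant, and the rate of convergence is preserved. Errors may be correlated within strata, and $q_n/n$ may tend to one as long as $(n-q_n)/\sqrt n\to\infty$. No reweighting is needed when the controls approximate the conditional mean of the regressors (Theorem \ref{thm:ls}). In general it is needed, as the variance of least squares may have no consistent estimator of any kind (Theorem \ref{thm:ols}). When $n-q_n=O(\sqrt n)$ no procedure has the properties of ours (Theorem \ref{thm:range}).

The form of our variance estimator is not new. It goes back to \citet{HRK69} and \citet{R70}, and \citet{C26} has recently proposed a version that, like ours, does not require an invertible system. Our contributions are the bounds that replace leverage conditions, the reweighting, and the two impossibility results. The bounds exploit the randomness of the regressors of interest, which puts little weight on the directions in which the system is ill conditioned.

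Section 2 sets out the framework and the positive results, and Section 3 relates them to earlier work. Section 4 treats three standard models. Section 5 contains the counterexamples. All proofs are in the appendix.

\section{Inference with many regressors}

\subsection{Framework}

In matrix form the model is
\[
y=X\beta+W\gamma_n+u,
\]
where $X$ is $n\times r$ with $r$ fixed, and $W$ is $n\times q_n$. Let $M$ be the orthogonal projection on the complement of the column space of $W$, and set
\[
d_n:=n-q_n,\qquad \nu_n:=n/d_n .
\]
We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\langle A,B\rangle:=\tr(A'B)$, and $\preceq$ for the positive semi-definite order. A statistic is \emph{invariant} if it does not change when a linear combination of the columns of $X$ and $W$ is added to $y$.

Let $\cX$ denote the regressors $X$ and let $\cW$ be a collection of random variables that determines $W$. Define
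\begin{gather*}
e:=\E(u\mid\cX,\cW),\qquad \bar e:=\E(u\mid\cW),\qquad \varepsilon:=u-e,\qquad \Xi:=\var(\varepsilon\mid\cX,\cW),\\
V:=X-\E(X\mid\cW),\qquad Q:=\E(X\mid\cW)-W\,\E(W'W)^{-1}\E(W'X).
\end{gather*}
Thus $MX=MV+MQ$. A subscript $i$ selects the $i$th observation.

\begin{assumption}[Sampling]\label{a1}
The observations are partitioned into strata $N_1,\dots,N_{G_n}$ of size at most $\bar m$, a constant. Given $\cW$, the collections $\{\varepsilon_i,V_i:i\in N_g\}$ are independent across $g$.
\end{assumption}

\noindent
Independent observations correspond to $\bar m=1$. In a short panel the strata are the individuals.

\begin{assumption}[Design]\label{a2}
The matrix $W$ has full column rank with probability approaching one,
\[
\max_i\big(\E(\varepsilon_i^4\mid\cX,\cW)+\E(\|V_i\|^4\mid\cW)\big)+\frac1{\lambda_{\min}(\Xi)}+\frac{d_n}{\lambda_{\min}(\E(V'MV\mid\cW))}=O_p(1),
\]
and $d_n/\sqrt n\to\infty$.
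\end{assumption}

\noindent
Nothing is assumed about the entries of $M$ or about $\gamma_n$. Approximation errors are measured by
\[
\varrho_n:=\E\|e\|^2/n,\qquad \rho_n:=\E\|\bar e\|^2/n,\qquad \chi_n:=\E\|Q\|^2/n .
\]

\begin{assumption}[Approximations]\label{a3}
$\nu_n\chi_n=O(1)$ and $\nu_n^2\varrho_n+n(\varrho_n-\rho_n)+n\nu_n\chi_n\varrho_n=o(1)$.
\end{assumption}

\noindent
Assumptions 1--3 of \citet{CJN18} and \citet{J22} are obtained from ours by adding
\begin{equation}\label{eq:old}
\Xi\text{ is diagonal},\qquad \limsup\nolimits_n q_n/n<1,\qquad \max\nolimits_i\|(MX)_i\|=o_p(\sqrt n).
\end{equation}
With $\mu:=\E(y\mid\cX,\cW)$, Assumption 4 of \citet{J22} further requires that
\begin{equation}\label{eq:J}
n\varrho_n=O(1),\quad \frac1{\min_i M_{ii}}=O_p(1),\quad \sum_i\|(MQ)_i\|^4=O_p(n),\quad \max_i|\mu_i|=o_p(\sqrt n).
\end{equation}
We impose neither \eqref{eq:old} nor \eqref{eq:J}.

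\subsection{Variance estimation}

For a symmetric matrix $K$ that depends on $(X,W)$ and satisfies $0\preceq K\preceq M$, let
\begin{gather*}
\hat\beta(K):=(X'KX)^{-1}X'Ky,\qquad \Sigma(K):=X'K\,\Xi\,KX,\\
\Omega(K):=(X'KX)^{-1}\Sigma(K)(X'KX)^{-1}.
\end{gather*}
Least squares is $\hat\beta(M)$, and its residuals are $\hat u:=M(y-X\hat\beta(M))$.

Let $\cD$ be the space of symmetric $n\times n$ matrices that are block diagonal with respect to the strata. Let $\cP$ be the orthogonal projection, for $\langle\cdot,\cdot\rangle$, on
\[
\cB:=\{MDM:D\in\cD\}.
\]
Because $\Xi\in\cD$, the conditional mean of $\cP(\varepsilon\varepsilon')$ is $M\Xi M$ in every design. This is all that $\Sigma(K)$ involves. We therefore use
\[
\hat\Sigma(K):=X'K\,\cP(\hat u\hat u')\,KX,
\]
and let $\hat\Omega(K)$ be $\Omega(K)$ with $\hat\Sigma(K)$ in place of $\Sigma(K)$. Both are invariant.

The precision of $\hat\Sigma(K)$ is governed by an observable index. Let $U$ be the Gram--Schmidt orthonormalization of $MX$, let $z_1,\dots,z_r$ be the columns of $KU$, and set
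\begin{equation}\label{eq:kappa}
\kappa(K):=\max_{j,j'}\|\cP(z_jz_{j'}')\| .
\end{equation}
With independent observations everything is explicit. Write $\circ$ for the elementwise product, $H:=M\circ M$, and $H^+$ for the Moore--Penrose inverse. Then, with $\hat v_i:=(MX)_i$ taken as a column,
\begin{equation}\label{eq:explicit}
\hat\Sigma(M)=\sum_{i=1}^n\hat v_i\hat v_i'\,\big(H^+(\hat u\circ\hat u)\big)_i,\qquad
\kappa(K)^2=\max_{j,j'}\,(z_j\circ z_{j'})'H^+(z_j\circ z_{j'}).
\end{equation}

\begin{theorem}[Least squares]\label{thm:ls}
Let Assumptions \ref{a1}--\ref{a3} hold. Then
\[
\Sigma(M)^{-1}\hat\Sigma(M)=I_r+O_p(\kappa(M))+o_p(1),\qquad
\kappa(M)=O_p\big(\sqrt n/d_n+\sqrt{\nu_n\chi_n}\big),
\]
and the $o_p(1)$ term is absent when $e=0$. If $\kappa(M)=o_p(1)$, and in particular if $\nu_n\chi_n\to0$, then
$\hat\Omega(M)^{-1/2}(\hat\beta(M)-\beta)\overset d\to N(0,I_r)$.
\end{theorem}

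\noindent
So, when $\chi_n\to0$, invariance and consistency are compatible over the whole range $\limsup_nq_n/n<1$, even if $H$ is singular and leverage approaches one.

\subsection{Reweighting}

The bound on $\kappa(M)$ shows that trouble can only come from $Q$. This matrix is unknown, but its harmful part can be weighted down without disturbing $V$.

Let $B_1,\dots,B_k$ be an orthonormal basis of $\cB$, so that $k\le\bar mn$, and put
\[
\Gamma:=\sum_{l=1}^kB_l^2 .
\]
This matrix does not depend on the basis; with independent observations it is $M(H^+\circ M)M$. Let $\Pi$ be $M$ minus the projection on the eigenvectors of $\Gamma$ whose eigenvalues exceed $\sqrt n$. Since $\tr\Gamma=k$, replacing $M$ by $\Pi$ amounts to adding at most $\bar m\sqrt n$ controls. Fix a tolerance with
\begin{equation}\label{eq:delta}
\delta_n\to0,\qquad \delta_n\ge(\sqrt n/d_n)^{1/4};
\end{equation}
equality is always allowed. Construct $K_*$ as follows.
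\begin{enumerate}
\item If $\kappa(M)\le\delta_n$, return $K_*=M$. Otherwise set $K=\Pi$.
\item While $\kappa(K)>\delta_n$, take the first pair $(j,j')$ that attains the maximum in \eqref{eq:kappa} and update
\[
f:=\frac{\Pi\,\cP(z_jz_{j'}')\,z_{j'}}{\kappa(K)},\qquad K\leftarrow K-\frac{Kff'K}{1+f'Kf}.
\]
\item Return $K_*=K$.
\end{enumerate}
The outcome $y$ is not used. With independent observations the preliminary computations take $O(n^3)$ operations and each update takes $O(n^2)$.

\begin{theorem}[Inference]\label{thm:main}
Let Assumptions \ref{a1}--\ref{a3} and \eqref{eq:delta} hold. The construction stops after at most $2r/\delta_n^2$ updates, and the following hold.
\begin{enumerate}
\item[(i)] $\Sigma(K_*)^{-1}\hat\Sigma(K_*)\overset p\to I_r$, $\hat\Omega(K_*)=O_p(1/d_n)$, and
\[
\hat\Omega(K_*)^{-1/2}\big(\hat\beta(K_*)-\beta\big)\overset d\to N(0,I_r).
\]
\item[(ii)] If $\nu_n\chi_n\to0$ then $\hat\beta(K_*)-\hat\beta(M)=o_p(d_n^{-1/2})$. If $\nu_n\chi_n=o(\delta_n^2)$ then $\Pr(K_*=M)\to1$.
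\item[(iii)] $\Omega(K_*)\preceq(1+o_p(1))\,\lambda_{\max}(\Xi)\,(V'MV)^{-1}$.
\end{enumerate}
\end{theorem}

\noindent
Part (iii) limits the cost of reweighting. Under homoskedasticity its right-hand side is, to first order, the variance of the infeasible regression that adds $\E(X\mid\cW)$ to the controls. In small samples $\hat\Sigma(K)$ can have negative eigenvalues; setting them to zero does not affect the asymptotic conclusions.

\paragraph{Unknown strata.}
The procedure takes the strata as an input. One may instead let $\cD$ be the diagonal matrices, so that \eqref{eq:explicit} applies whatever the strata are. We call this the \emph{diagonal version}. Theorems \ref{thm:ls} and \ref{thm:main} hold for it if $\Xi$ is diagonal and $n\varrho_n=o(\sqrt{d_n})$. Both requirements follow from \eqref{eq:old} and \eqref{eq:J}.

\section{Connections to the literature}

\paragraph{Bias-corrected estimation.}
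When $H$ is invertible, \eqref{eq:explicit} is the estimator of \citet{CJN18}, which originates in \citet{HRK69} and \citet{R70}. Gershgorin's theorem gives $\lambda_{\min}(H)\ge\min_iM_{ii}(2M_{ii}-1)$, and $\kappa(M)^2\le\max_i\|U_i\|^2/\lambda_{\min}(H)$. So their leverage condition, with \eqref{eq:old}, is one way to obtain $\kappa(M)=o_p(1)$. \citet{D19} extends the estimator to clusters, assuming that the corresponding matrix has an inverse with bounded row sums. \citet{DSYZ} show that $H$ is generically invertible exactly when $d_n(d_n+1)/2\ge n$, and bound its condition number for random designs with $q_n/n<\frac12$. Theorems \ref{thm:main} and \ref{thm:range} show that the same order, $d_n\asymp\sqrt n$, is the boundary for inference, whether or not $H$ is invertible.

The closest construction to $\hat\Sigma(M)$ is that of \citet{C26}, who treats variance estimation as a linear inverse problem in all cross-products of residuals and gives asymptotic theory that allows growing clusters. That paper works with the annihilator of $(X,W)$ and keeps least squares as the point estimator. We do not compare its regularity conditions with those of Theorem \ref{thm:ls}. By Theorem \ref{thm:ols}, no consistency result for the variance of least squares can hold under Assumptions \ref{a1}--\ref{a3} alone.

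\paragraph{Leave-out estimation.}
The estimator of \citet{J22} is $\sum_i\hat v_i\hat v_i'\,y_i\hat u_i/M_{ii}$. His Theorem 1 states that it is consistent for $\Sigma(M)$ under Assumptions \ref{a1}--\ref{a3}, \eqref{eq:old} and \eqref{eq:J}. \citet{KSS20} treat fixed regressors, and \citet{AN26} give a version for clusters; both need the leave-out regressions to exist. Theorem \ref{thm:main} delivers size-correct inference without \eqref{eq:old} and \eqref{eq:J}. A researcher who insists on least squares can use the diagonal version of $\hat\Sigma(M)$ when $\kappa(M)\le\delta_n$ and the leave-out estimator otherwise. By Theorem \ref{thm:ls} this rule is consistent under the conditions of \citet{J22}, and also whenever the diagonal version applies and $\nu_n\chi_n=o(\delta_n^2)$. Jackknife standard errors are invariant, but they are conservative with many controls \citep{CJN18,H25}.

\paragraph{Changing the point estimator.}
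\citet{V20} departs from least squares to obtain inference in sparsely matched data, and \citet{JM14} constrain the weights of a linear estimator to secure a Lindeberg condition. We constrain the weights so that the variance can be estimated, and the Lindeberg condition follows. The greedy update and its stopping argument are adapted from matching pursuit \citep{MZ93} and from the decomposition of \citet{FK99}.

\section{Examples}

Assumptions \ref{a1} and \ref{a2} are maintained in this section.

\paragraph{Partially-linear model.}
Let $y_i=x_i'\beta+\varphi(s_i)+\varepsilon_i$ in a random sample, and let the controls be basis functions of $s_i$, with $q_n/n$ bounded away from zero and one. Here $\varrho_n=\rho_n$. Suppose that the basis approximates $\varphi$ and $\E(x_i\mid s_i)$ at rates $\varrho_n=O(q_n^{-2a})$ and $\chi_n=O(q_n^{-2b})$, with $a,b>0$. If $a+b>\frac12$ then Assumption \ref{a3} holds and Theorem \ref{thm:ls} applies to least squares. For a general basis, the smoothness conditions in \citet{J22} amount to $\min(a,b)\ge\frac12$, and his leverage condition must be checked separately.

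\paragraph{One-way model for panel data.}
With individual effects as controls and individuals as strata, $\cP(\hat u\hat u')$ is the block-diagonal part of $\hat u\hat u'$, so $\hat\Sigma(M)$ is the estimator of \citet{A87}. With two waves $H$ is singular, and the diagonal version reduces to the Eicker--White estimator in first differences. In both cases $\kappa(M)=O(\max_i\|U_i\|)$, and the size of the individual effects is irrelevant. Adding a second set of effects destroys the block structure, but Theorem \ref{thm:main} continues to apply with no separate condition on how well the sample is connected.

\paragraph{Linear model with increasing dimension.}
Take a random sample with $e=0$. If the conditional mean of $x_i$ given the controls is linear, then $\chi_n=0$ and $\hat\Sigma(M)$ has relative error $O_p(\sqrt n/d_n)$, whatever the distribution of the controls. If it is not linear, $\E\|x_i\|^2=O(1)$ and $\limsup_nq_n/n<1$ suffice for Theorem \ref{thm:main}. No sparsity is required of $M$ or of $\gamma_n$.

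\section{Counterexamples}

\subsection{Least squares cannot always be kept}

Take $n=2G$ independent observations, indexed by $(g,1)$ and $(g,2)$. The controls are pair effects $\alpha_g$ restricted by $\sum_g\alpha_g=0$, so $q_n=G-1$. Let $\beta=0$, $e=0$, and
\begin{equation}\label{eq:pairs}
x_{g1}=1+V_{g1},\quad x_{g2}=V_{g2},\quad \varepsilon_{g1}\sim N(0,1+c),\quad \varepsilon_{g2}\sim N(0,1-c),
\end{equation}
where the $V$'s are standard normal and independent of the errors, and $c=\pm0.1$. The matrix $M$ is the within-pair transformation plus the projection on the constant, so $M_{ii}=\frac12+\frac1n$. Also $Q=MQ=\E X$. Hence Assumptions \ref{a1}--\ref{a3}, \eqref{eq:old}, and the first three conditions in \eqref{eq:J} hold.

\begin{theorem}[No consistent variance for least squares]\label{thm:ols}
For any estimator $\tilde\Sigma_n$ based on $(y,X,W)$ in design \eqref{eq:pairs}, there are $c\in\{\pm0.1\}$ and a sequence $\gamma_n$ with $\max_i|\mu_i|\le\sqrt{2n}$ such that
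\[
\limsup\nolimits_n\Pr\big(|\tilde\Sigma_n/\Sigma(M)-1|>0.04\big)\ge\tfrac13 .
\]
If $\tilde\Sigma_n$ is invariant, this holds with $\gamma_n=0$.
\end{theorem}

\noindent
Thus $o_p(\sqrt n)$ in \eqref{eq:J} cannot be relaxed to $O(\sqrt n)$ for any estimator. The theorem also shows that, without $\chi_n\to0$, the conflict suspected by \citet{J22} is real and starts exactly at leverage one half.

\subsection{The range of $q_n$ cannot be enlarged}

\begin{theorem}[Sharpness]\label{thm:range}
Let $d_n\to\infty$ with $d_n=O(\sqrt n)$. There is a class of models with $n-q_n=d_n$, $r=1$, $e=0$, independent observations, and normal errors with variances in $[\frac12,\frac32]$, that satisfies Assumptions \ref{a1}--\ref{a3} except for $d_n/\sqrt n\to\infty$ and has the following property. No statistics $\tilde\beta_n$ and $\tilde s_n>0$ satisfy
\[
(\tilde\beta_n-\beta)/\tilde s_n\overset d\to N(0,1)\qquad\text{and}\qquad\tilde s_n=O_p(d_n^{-1/2})
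\]
for every fixed $\beta$ and along every sequence of models in the class.
\end{theorem}

\noindent
The statistics need not be linear or invariant. In the construction, heteroskedasticity is indistinguishable from a random shift of order $d_n^{-1/2}$ in the slope.

\section{Conclusion}

Invariant and size-correct inference with many controls requires no bound on leverage or on the regression function. It is possible under Assumptions \ref{a1}--\ref{a3}, whose range $(n-q_n)/\sqrt n\to\infty$ is sharp. Least squares can be kept when the controls approximate the conditional mean of the regressors, but not in general.

Three questions remain. When the strata are unknown we need $n\varrho_n=o(\sqrt{d_n})$, and we do not know whether this can be removed. The construction behind Theorem \ref{thm:range} has $Q\neq0$, so a wider range may be attainable when $Q=0$. Finally, our results are asymptotic, and we have not studied the choice of $\delta_n$ in small samples.

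\appendix
\section{Proofs}

Write $d:=d_n$ and $\tau:=\sqrt{n\chi_n}$. The statement $\xi=O_p(a)$ means that $|\xi|\le a\,O_p(1)$ with probability approaching one; $a$ may be random or zero. Bounds on conditional moments are turned into such statements by Markov's inequality. Since $\E\|e-\bar e\|^2=n(\varrho_n-\rho_n)$ and $\rho_n\le\varrho_n$, Assumption \ref{a3} gives $\|Q\|=O_p(\tau)$, $\tau=O(\sqrt d)$, and
\begin{equation}\label{eq:rates}
\|e-\bar e\|=o_p(1),\qquad \sqrt n\,\|\bar e\|=o_p(d),\qquad (1+\tau^2)\|\bar e\|^2=o_p(d).
\end{equation}
The map $\cP$ is a self-adjoint contraction with $\cP(A)=\cP(A')=\cP(MAM)=M\cP(A)M$, and $\cP(D)=MDM$ for $D\in\cD$. If $0\preceq K\preceq M$ then $K=MKM$, and $z=KXb$ satisfies
\begin{equation}\label{eq:fourth}
\Big(\sum_iz_i^4\Big)^{1/2}\le\|\cP(zz')\|\le r\,\kappa(K)\,\|MXb\|^2
\end{equation}
for every $b$, where $z_i$ here denotes an entry of $z$. For the first inequality, take $D=\operatorname{diag}(z\circ z)$ and note that $\|D\|^2=\langle zz',MDM\rangle\le\|\cP(zz')\|\|D\|$. For the second, expand $MXb$ in the columns of $U$. The proofs below cover the diagonal version as well; it differs at one point only, in Lemma \ref{l3}.

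\subsection{Proof of Theorem \ref{thm:ls}}

\begin{lemma}\label{l1}
Let $\xi=\varepsilon$ and $\mathcal F=(\cX,\cW)$, or let $\xi=Va$ for a fixed $a$ and $\mathcal F=\cW$. There is an $\mathcal F$-measurable $c_n=O_p(1)$ such that, for all $\mathcal F$-measurable matrices $A$,
\[
\var(\xi\mid\mathcal F)\preceq c_nI_n,\qquad \E(\|A\xi\|^2\mid\mathcal F)\le c_n\|A\|^2,\qquad \var(\xi'A\xi\mid\mathcal F)\le c_n\|A\|^2 .
\]
\end{lemma}

\begin{proof}
Given $\mathcal F$, the stratum blocks $\xi_g$ have mean zero and are independent. For $\varepsilon$ this holds because conditioning independent pairs on their second components preserves independence. Let $C:=\max_g\E(\|\xi_g\|^4\mid\mathcal F)=O_p(1)$. The first two bounds hold with $\sqrt C$. For the third, write
\[
\xi'A\xi=\sum_g\xi_g'A_{gg}\xi_g+\sum_{g<h}\xi_g'(A_{gh}+A_{hg}')\xi_h .
\]
The terms are conditionally uncorrelated. Their variances are at most $C\|A_{gg}\|^2$ and $2C(\|A_{gh}\|^2+\|A_{hg}\|^2)$, respectively.
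\end{proof}

Call $K$ \emph{admissible} if it is a symmetric function of $(X,W)$ with $0\preceq K\preceq M$ and $\|(M-K)V\|$ is both $o_p(\sqrt d)$ and $O_p(\tau)$. Clearly $M$ is admissible.

\begin{lemma}\label{l2}
Let $K$ be admissible.
\begin{enumerate}
\item[(a)] $X'KX\succeq X'K^2X\succeq(1-o_p(1))V'MV$. The eigenvalues of $X'KX/d$ and $\Sigma(K)/d$, and their reciprocals, are $O_p(1)$.
\item[(b)] $\|KX-MV\|=O_p(\tau)$, $X'Ke=o_p(\sqrt d)$, and $\hat\beta(K)-\beta=O_p(d^{-1/2})$.
\item[(c)] For fixed $a$ and $z=KXa$, $\|\cP(zz')\|=O_p(\sqrt n+\tau\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{l1} and polarization give $V'MV=\E(V'MV\mid\cW)+O_p(\sqrt d)$ and $\E(V'MV\mid\cW)=O_p(d)$. By Assumption \ref{a2}, the eigenvalues of $V'MV/d$ and their reciprocals are therefore $O_p(1)$. Next,
\begin{equation}\label{eq:KX}
KX=MV+KQ-(M-K)V,
\end{equation}
and $V'KQ=V'MQ-V'(M-K)Q=O_p(\tau)+o_p(d)=o_p(d)$. Hence
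\[
X'K^2X=V'MV+Q'K^2Q+o_p(d).
\]
The claims follow from $K^2\preceq K\preceq M$, from $\|MX\|^2=O_p(d)$, and from the bounds on the eigenvalues of $\Xi$.

(b) The first claim follows from \eqref{eq:KX}. By \eqref{eq:rates},
\[
X'Ke=X'K(e-\bar e)+V'M\bar e+(KX-MV)'\bar e=o_p(\sqrt d)+O_p((1+\tau)\|\bar e\|)=o_p(\sqrt d).
\]
Finally, $\hat\beta(K)-\beta=(X'KX)^{-1}X'K(\varepsilon+e)$ and $X'K\varepsilon=O_p(\sqrt d)$.

(c) Let $v:=Va$ and $\Psi:=\var(v\mid\cW)$. Then $\|\cP(vv')\|^2=\sum_l(v'B_lv)^2$, whose conditional mean is
\[
\|\cP(\Psi)\|^2+\sum_{l=1}^k\var(v'B_lv\mid\cW)\le\|M\Psi M\|^2+c_nk\le c_n^2d+c_nk=O_p(n).
\]
With $t:=z-Mv$ we have $\|\cP(zz')\|\le\|\cP(vv')\|+2\|Mv\|\|t\|+\|t\|^2$, and $\|t\|=O_p(\tau)$.
\end{proof}

\begin{lemma}\label{l3}
If $K$ is admissible then $\hat\Sigma(K)-\Sigma(K)=O_p(d\kappa(K))+o_p(d)$, and the last term is absent when $e=0$. If also $\kappa(K)=o_p(1)$ then $\hat\Omega(K)^{-1/2}(\hat\beta(K)-\beta)\overset d\to N(0,I_r)$.
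\end{lemma}

\begin{proof}
By polarization it suffices to consider $a'\hat\Sigma(K)a$ for fixed $a$. Keep $z,v,t,\Psi$ as above and let $A:=\cP(zz')$. By \eqref{eq:fourth}, $\|A\|=O_p(d\kappa(K))$. By Lemma \ref{l2}(c) and \eqref{eq:rates}, $\|A\|\|\bar e\|=o_p(d)$. We have $\hat u=M(\varepsilon+\bar e+\Delta)$, where $\Delta:=e-\bar e-MX(\hat\beta(M)-\beta)$ has norm $O_p(1)$ by Lemma \ref{l2}. Self-adjointness of $\cP$ gives
\[
a'\hat\Sigma(K)a=\hat u'A\hat u=\varepsilon'A\varepsilon+\bar e'A\bar e+2\varepsilon'A\bar e+2\Delta'A(\varepsilon+\bar e)+\Delta'A\Delta .
\]
Given $(\cX,\cW)$, the first term has mean $\langle zz',\cP(\Xi)\rangle=z'\Xi z=a'\Sigma(K)a$ and standard deviation $O_p(\|A\|)$. The last three terms are $O_p(\|A\|+\|A\|\|\bar e\|)$ by Lemma \ref{l1}.

For the second term let $R:=\cP(\bar e\bar e')$, which is $\cW$-measurable with $\|R\|\le\|\bar e\|^2$. Then
\[
\bar e'A\bar e=z'Rz=v'Rv+2t'Rv+t'Rt=\langle R,\Psi\rangle+O_p\big((1+\tau^2)\|\bar e\|^2\big),
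\]
again by Lemma \ref{l1}, and the remainder is $o_p(d)$. Since $\Psi\in\cD$, we have $\langle R,\Psi\rangle=\bar e'M\Psi M\bar e\le c_n\|\bar e\|^2=o_p(d)$. In the diagonal version $\Psi$ need not lie in $\cD$. There we use $|\langle R,\Psi\rangle|\le\|R\|\|M\Psi M\|\le c_n\sqrt d\,\|\bar e\|^2$, which is $o_p(d)$ when $n\varrho_n=o(\sqrt d)$. This proves the first claim.

For the second, fix a unit vector $\ell$, and now let $b:=(X'KX)^{-1}\Omega(K)^{-1/2}\ell$ and $z:=KXb$. Then $z'\Xi z=b'\Sigma(K)b=1$, so $\|b\|^2=O_p(1/d)$. By Lemma \ref{l2}(b),
\[
\ell'\Omega(K)^{-1/2}(\hat\beta(K)-\beta)=z'\varepsilon+o_p(1).
\]
Given $(\cX,\cW)$, $z'\varepsilon$ is a sum of independent stratum contributions with mean zero and total variance one. Their fourth moments add up to $O_p(\sum_iz_i^4)$, which is $O_p(\kappa(K)^2)=o_p(1)$ by \eqref{eq:fourth}. Lyapunov's theorem, applied conditionally, and the Cram\'er--Wold device give the normal limit. By the first claim and Lemma \ref{l2}(a), $\hat\Omega(K)^{-1/2}\Omega(K)^{1/2}\overset p\to I_r$.
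\end{proof}

Lemmas \ref{l2}(a) and \ref{l3} with $K=M$ give all of Theorem \ref{thm:ls} except the bound on $\kappa(M)$. The columns of $U$ are of the form $MXb$ with $\|b\|^2=O_p(1/d)$. So Lemma \ref{l2}(c), polarization and bilinearity give $\kappa(M)=O_p(\sqrt n/d+\tau/\sqrt d)$, and $\tau^2/d=\nu_n\chi_n$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The updates depend on $V$, so we need a bound that is uniform over $\cB$. This is the purpose of $\Pi$.

\begin{lemma}\label{l4}
For each column $v$ of $V$, $\ \sup\{\|\Pi B\Pi v\|^2:B\in\cB,\ \|B\|\le1\}=O_p(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $C_l:=\Pi B_l\Pi$ and $L:=(C_1v,\dots,C_kv)$. The supremum is the largest eigenvalue of $LL'$. By Lemma \ref{l1} and the definition of $\Pi$,
\[
\E(LL'\mid\cW)\preceq c_n\sum_lC_l^2\preceq c_n\Pi\Gamma\Pi\preceq c_n\sqrt n\,I_n .
\]
Let $\iota_i$ be the $i$th coordinate vector. Then $(LL')_{ij}=v'A_{ij}v$ with $A_{ij}:=\sum_lC_l\iota_i\iota_j'C_l$, and $\|A_{ij}\|^2=\sum_{l,m}(C_lC_m)_{ii}(C_lC_m)_{jj}$. By Lemma \ref{l1},
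\[
\E\big(\|LL'-\E(LL'\mid\cW)\|^2\mid\cW\big)\le c_n\sum_{i,j}\|A_{ij}\|^2=c_n\sum_{l,m}\langle C_l,C_m\rangle^2\le c_nk .
\]
The last step holds because $B\mapsto\Pi B\Pi$ is a contraction, so the $k\times k$ Gram matrix of the $C_l$ is $\preceq I_k$. As $k\le\bar mn$, the claim follows.
\end{proof}

\emph{Termination.} Every $f$ lies in the range of $\Pi$. By the Sherman--Morrison formula, after $T$ updates
\[
K=(I_n+C)^{-1}\Pi,\qquad C:=\sum_{s=1}^Tf_sf_s'=\Pi C\Pi .
\]
Thus $0\preceq K\preceq\Pi\preceq M$, and the $z_j$ lie in the range of $\Pi$ and have norm at most one. Each $f$ equals $\Pi Bz_{j'}$, where $B:=\cP(z_jz_{j'}')/\kappa(K)$ has unit norm. Hence $\|f\|\le1$ and $z_j'f=\langle z_jz_{j'}',B\rangle=\kappa(K)>\delta_n$. An update lowers $\tr(U'KU)\in[0,r]$ by $\|U'Kf\|^2/(1+f'Kf)>\delta_n^2/2$. So $T\le2r/\delta_n^2$, and on exit $\kappa(K_*)\le\delta_n$.

\emph{Admissibility.} Suppose that $\kappa(M)>\delta_n$. The projection $M-\Pi$ is $\cW$-measurable and has rank at most $\bar m\sqrt n$, so $\|(M-\Pi)V\|^2=O_p(\sqrt n)$. Next, $\Pi-K_*=C(I_n+C)^{-1}$, whose square is $\preceq C$. For a column $v$ of $V$, each $|f_s'v|^2=|z_{j'}'\Pi B\Pi v|^2$ is bounded by the supremum in Lemma \ref{l4}. Therefore
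\[
\|(\Pi-K_*)V\|^2\le\sum_{s=1}^T\|V'f_s\|^2=O_p(\sqrt n/\delta_n^2).
\]
By \eqref{eq:delta}, $\sqrt n\le\delta_n^4d$. Since $K_*=M$ when $\kappa(M)\le\delta_n$, we obtain
\begin{equation}\label{eq:adm}
\|(M-K_*)V\|=O_p(\delta_n\sqrt d)\;1\{\kappa(M)>\delta_n\}.
\end{equation}
This is $o_p(\sqrt d)$. Moreover, $\kappa(M)=O_p(\delta_n^4)+O_p(\tau/\sqrt d)$ by Theorem \ref{thm:ls}, and the first term is below $\delta_n/2$ with probability approaching one. So $\delta_n1\{\kappa(M)>\delta_n\}=O_p(\tau/\sqrt d)$, and \eqref{eq:adm} is also $O_p(\tau)$. Hence $K_*$ is admissible.

\emph{Conclusion.} Part (i) follows from Lemmas \ref{l2}(a) and \ref{l3}. For (ii), let $\tau=o(\sqrt d)$. Lemma \ref{l2}(b), applied to $K_*$ and to $M$, gives $\|K_*X-MX\|=o_p(\sqrt d)$. Thus $X'K_*X=X'MX+o_p(d)$ and $X'(K_*-M)\varepsilon=o_p(\sqrt d)$, while $X'K_*e$ and $X'Me$ are $o_p(\sqrt d)$. This proves the first statement. The second follows from the bound on $\kappa(M)$. For (iii), $\Sigma(K_*)\preceq\lambda_{\max}(\Xi)X'K_*X$, and Lemma \ref{l2}(a) applies. \qed

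\subsection{Proof of Theorem \ref{thm:ols}}

We use Le Cam's method of two mixtures. With $\bar V$ the overall mean of the $V$'s,
\[
\hat v_{g1}=1+\tfrac12(V_{g1}-V_{g2})+\bar V,\qquad \hat v_{g2}=-\tfrac12(V_{g1}-V_{g2})+\bar V .
\]
Hence $\Sigma(M)/G\overset p\to\frac32(1+c)+\frac12(1-c)=2+c$, whatever $\gamma_n$ is.

Let $J$ be the $G\times G$ centering matrix. Draw $\alpha=\sqrt{n/2}\,J\omega$, where the $\omega_g$ are independent with density $p(w)=\cos^2(\pi w/2)$ on $[-1,1]$. Then $\max_g|\alpha_g|\le\sqrt{2n}$. The regressor is independent of $y$ and its law does not involve $c$. The outcome is equivalent to the vectors with entries $s_g:=(y_{g1}-y_{g2})/\sqrt2$ and $t_g:=(y_{g1}+y_{g2})/\sqrt2$. For both values of $c$, $s\sim N(0,I_G)$, and
\[
t=\sqrt n\,J\omega+cs+\sqrt{0.99}\,\xi,
\]
with $\xi\sim N(0,I_G)$ independent of $(s,\omega)$. Given $s$, the mean $\bar t$ and the vector $Jt$ are independent. We bound the total-variation distance between $c=0.1$ and $c=-0.1$ for each.

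First, $\sqrt G\,\bar t$ is conditionally $N(c\sqrt G\,\bar s,0.99)$. The distance is at most $0.2\sqrt G|\bar s|/\sqrt{2\pi\cdot0.99}$, whose mean is below $0.065$.

Second, $Jt$ is a function of $\omega+cs/\sqrt n$ and of independent noise, and the function does not involve $c$. Since $\int\{(\sqrt p)'\}^2=\pi^2/4$, a shift by $\theta$ changes $\sqrt p$ by at most $\pi|\theta|/2$ in $L^2$. Squared Hellinger distance is subadditive over independent coordinates, and Hellinger distance bounds total variation. So the distance is at most $0.1\pi\|s\|/\sqrt n$, whose mean is at most $0.1\pi/\sqrt2<0.225$.

The two mixtures are thus within $0.29$ of each other. Consider the test that declares $c=0.1$ when $\tilde\Sigma_n>2G$. Its two error probabilities add up to at least $0.71$. So, for each $n$, it errs with probability at least $0.35$ for some $c$ and some $\alpha$ in the support, and one value of $c$ occurs infinitely often. An error implies $|\tilde\Sigma_n/\Sigma(M)-1|>0.04$ as soon as $|\Sigma(M)/G-2-c|<0.01$. This proves the first claim. The joint law of $\Sigma(M)$ and an invariant estimator does not depend on $\gamma_n$, which proves the second. \qed

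\subsection{Proof of Theorem \ref{thm:range}}

\emph{The class.} Let $m:=\lfloor\min(d,\sqrt n/2)\rfloor$, so that $m\asymp d$. There are $m^2$ core observations. All others have $x_i=0$ and standard normal outcomes; $d-m$ of them have all controls equal to zero, and each of the rest has its own dummy. They amount to independent randomization, which the argument allows, so from here on all vectors refer to the core.

Index the core by $(j,l)\in\{1,\dots,m\}^2$. Let $F$ be the $m^2\times m$ matrix with rows
\[
F_{(j,j)}=\frac{\iota_j'}{\sqrt2},\qquad F_{(j,l)}=\frac{(\iota_j+\iota_l)'}{2\sqrt{m-1}},\qquad F_{(l,j)}=\frac{(\iota_j-\iota_l)'}{2\sqrt{m-1}}\qquad(j<l).
\]
Then $F'F=I_m$. Let the columns of $W$ be a basis of the orthogonal complement of the range of $F$, so that $M=FF'$ on the core and $n-q_n=d$ overall. For a parameter $\eta\in\{\pm1\}^m$ and independent fair signs $V_j$, set $x_{(j,j)}=\bar x_j:=\eta_j+V_j$, and set all other $x$'s to zero. Then $F'X=\bar x/\sqrt2$ and $\E(V'MV)=\|Q\|^2=m/2$, as the assumptions require. The errors are independent normals, independent of $X$. For $c\in\{0,1\}$ their variances are
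\[
\sigma^2_{(j,j)}=1+\frac{c}{2(m-1)},\qquad \sigma^2_{(j,l)}=1+\frac{c\,\eta_j\eta_l}2,\qquad \sigma^2_{(l,j)}=1-\frac{c\,\eta_j\eta_l}2\qquad(j<l).
\]
With $h:=1/(2\sqrt{m-1})$, direct calculation gives
\[
F'\Xi F=I_m+ch^2I_m+ch^2(\eta\eta'-I_m)=I_m+ch^2\eta\eta' .
\]
The class consists of these models, with $c$, $\eta$ and $\gamma_n$ unrestricted.

\emph{A common approximation.} Draw $\beta\sim N(0,1)$, $\eta$ uniformly, and $W\gamma_n\sim N(0,n^2(I-FF'))$, independently. We may write $F'\varepsilon=\xi+ch\zeta\eta$, with $\xi\sim N(0,I_m)$ and $\zeta\sim N(0,1)$ independent of each other and of $(\beta,\eta,\gamma_n,X)$. Given $\bar x$, we have $\eta=\bar x/2+\eta^\circ$, where $\eta_j^\circ=0$ if $\bar x_j\ne0$ and the remaining $\eta^\circ_j$ are independent fair signs. Thus
\[
F'y=\beta^*\,\bar x/\sqrt2+\xi+ch\zeta\eta^\circ,\qquad \beta^*:=\beta+ch\zeta/\sqrt2 .
\]
We make three successive changes. Each alters the joint law of $\beta$ and the data by $o(1)$ in total variation.
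\begin{enumerate}
\item Replace $(I-FF')y$ by $W\gamma_n$. This removes a shift of a normal vector with scale $n$, at a cost of at most $\E\|X\beta+\varepsilon\|/n=O(n^{-1/2})$.
\item Delete $ch\zeta\eta^\circ$. Given $(\beta,\zeta,\bar x)$, the $\chi^2$ divergence of the law of $\xi+ch\zeta\eta^\circ$ from that of $\xi$ is at most $\cosh(h^2\zeta^2)^m-1\le\exp(mh^4\zeta^4/2)-1$. This tends to zero for each $\zeta$, and dominated convergence applies to the total-variation distance.
\item Take $\beta^*$, in place of $\beta$, to be standard normal and independent of $\zeta$. The cost is at most $h\,\E|\zeta|$.
\end{enumerate}
In the resulting reference model, $\beta^*$ and the data have a joint law that does not depend on $c$, they are independent of $\zeta$, and $\beta=\beta^*-ch\zeta/\sqrt2$.

\emph{The contradiction.} Suppose that $\tilde\beta_n$ and $\tilde s_n$ have the stated properties. For fixed $\beta$ and $c$, convergence along every sequence $(\eta,\gamma_n)$ is uniform convergence. By dominated convergence over $\beta$ it carries over to the mixtures, and so to the reference model. There, with $T_n:=(\tilde\beta_n-\beta^*)/\tilde s_n$ and $R_n:=h/(\sqrt2\,\tilde s_n)$, both $T_n$ and $T_n+\zeta R_n$ converge in law to $N(0,1)$. Hence $\zeta R_n$ is tight, and so is $R_n$.

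Let $(T,R)$ be any subsequential limit in law, with $\zeta$ independent of it. Both $T$ and $T+\zeta R$ are standard normal. So $R$ is square integrable and $1=\E(T+\zeta R)^2=1+\E R^2$. Therefore $R_n\overset p\to0$. As $h\asymp d^{-1/2}$, there is a sequence $b_n\to\infty$ with $\Pr(\sqrt d\,\tilde s_n>b_n)\to1$ in the reference model. But $\sqrt d\,\tilde s_n/b_n\overset p\to0$ along every sequence in the class, and hence in the reference model too. \qed

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}
\bibitem[Anatolyev and Ng(2026)]{AN26} Anatolyev, S. and C.~F. Ng (2026). Many covariate and cluster robust estimation and inference. As discussed in Chen (2026).
\bibitem[Arellano(1987)]{A87} Arellano, M. (1987). Computing robust standard errors for within-groups estimators. \emph{Oxford Bulletin of Economics and Statistics} 49, 431--434.
\bibitem[Cattaneo et al.(2018)]{CJN18} Cattaneo, M.~D., M. Jansson, and W.~K. Newey (2018). Inference in linear regression models with many covariates and heteroscedasticity. \emph{Journal of the American Statistical Association} 113, 1350--1361.
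\bibitem[Chen(2026)]{C26} Chen, Y. (2026). Robust variance estimation in linear regression: A projection-geometry perspective. arXiv:2609.01804.
\bibitem[D'Adamo(2019)]{D19} D'Adamo, R. (2019). Cluster-robust standard errors for linear regression models with many controls. arXiv:1806.07314.
\bibitem[Dobriban et al.(2018)]{DSYZ} Dobriban, E., W.~J. Su, Y. Yang, and Z. Zhang (2018, revised). Robust inference under heteroskedasticity via the Hadamard estimator. arXiv:1807.00347.
\bibitem[Eicker(1963)]{E63} Eicker, F. (1963). Asymptotic normality and consistency of the least squares estimators for families of linear regressions. \emph{Annals of Mathematical Statistics} 34, 447--456.
\bibitem[Frieze and Kannan(1999)]{FK99} Frieze, A. and R. Kannan (1999). Quick approximation to matrices and applications. \emph{Combinatorica} 19, 175--220.
\bibitem[Hansen(2025)]{H25} Hansen, B.~E. (2025). Jackknife standard errors for clustered regression. Manuscript, University of Wisconsin.
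\bibitem[Hartley et al.(1969)]{HRK69} Hartley, H.~O., J.~N.~K. Rao, and G. Kiefer (1969). Variance estimation with one unit per stratum. \emph{Journal of the American Statistical Association} 64, 841--851.
\bibitem[Javanmard and Montanari(2014)]{JM14} Javanmard, A. and A. Montanari (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{Journal of Machine Learning Research} 15, 2869--2909.
\bibitem[Jochmans(2022)]{J22} Jochmans, K. (2022). Heteroscedasticity-robust inference in linear regression models with many covariates. \emph{Journal of the American Statistical Association} 117, 887--896. arXiv:1809.06136.
\bibitem[Kline et al.(2020)]{KSS20} Kline, P., R. Saggio, and M. S{\o}lvsten (2020). Leave-out estimation of variance components. \emph{Econometrica} 88, 1859--1898.
\bibitem[Mallat and Zhang(1993)]{MZ93} Mallat, S.~G. and Z. Zhang (1993). Matching pursuits with time-frequency dictionaries. \emph{IEEE Transactions on Signal Processing} 41, 3397--3415.
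\bibitem[Rao(1970)]{R70} Rao, C.~R. (1970). Estimation of heteroscedastic variances in linear models. \emph{Journal of the American Statistical Association} 65, 161--172.
\bibitem[Verdier(2020)]{V20} Verdier, V. (2020). Estimation and inference for linear models with two-way fixed effects and sparsely matched data. \emph{Review of Economics and Statistics} 102, 1--16.
\bibitem[White(1980)]{W80} White, H. (1980). A heteroskedasticity-consistent covariance matrix estimator and a direct test for heteroskedasticity. \emph{Econometrica} 48, 817--838.
\end{thebibliography}

\end{document}
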